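\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Borel Circle Squaring by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of the Borel circle squaring theorem
  of Marks and Unger: two bounded Borel subsets of $\R^k$ of equal positive
  measure, with boundaries of upper Minkowski dimension below $k$, admit a
  translation equidecomposition with Borel pieces. The proof needs no
  discrepancy theory, no hyperfiniteness or Borel tiling theorem, and no
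  matching or integral flow theorem. It rests on the invariance of the group
  $\Z[2^{1/d}]^k$ under multiplication by the small number $2^{1/d}-1$.
\end{abstract}

\maketitle

\section{Introduction}

Tarski asked in 1925 whether a disk can be cut into finitely many pieces and
put back together, by rigid motions, as a square of equal area \cite{T}.
Dubins, Hirsch, and Karush showed that pieces bounded by Jordan curves will
not do \cite{DHK}. With arbitrary pieces the answer is yes, and translations
suffice. Laczkovich proved this in 1990 \cite{L90}, and soon extended it to
all sets with small boundary. Write $\lambda$ for Lebesgue measure,
$\partial A$ for the topological boundary of $A$, and $\Delta$ for upper
Minkowski dimension. Call $A$ and $B$ \emph{equidecomposable by translations}
if $A$ has a finite partition whose pieces can be translated to form a
partition of $B$.

\begin{thm}[Laczkovich \cite{L92}]\label{L_thm}
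  Let $k \geq 1$. Any two bounded sets $A, B \subset \R^k$ satisfying
  $\lambda(A) = \lambda(B) > 0$ and
  $\Delta(\partial A), \Delta(\partial B) < k$ are equidecomposable by
  translations.
\end{thm}

Laczkovich's pieces come from the axiom of choice. Grabowski, M\'ath\'e, and
Pikhurko \cite{GMP} obtained pieces which are Lebesgue and Baire measurable.
Marks and Unger then obtained Borel pieces, settling a question from Wagon's
book \cite{W}. The purpose of this paper is to give a simpler proof of their
theorem.

\begin{thm}[Marks and Unger \cite{MU}]\label{main_thm}
  Let $k \geq 1$. Any two bounded Borel sets $A, B \subset \R^k$ satisfying
  $\lambda(A) = \lambda(B) > 0$ and
  $\Delta(\partial A), \Delta(\partial B) < k$ are equidecomposable by
  translations with all pieces Borel.
\end{thm}

The proof in \cite{MU} takes place in the graph generated by finitely many
random translations of a torus, and has three steps. First, Laczkovich's
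discrepancy estimates yield a bounded real-valued flow from $A$ to $B$.
Second, the flow is rounded to an integral one. This uses the integral flow
theorem and a \emph{toast}, a nested family of finite sets witnessing
hyperfiniteness, due to Gao, Jackson, Krohne, and Seward (see
\cite[Theorem 5.5]{MU}). Third, a Borel tiling of the orbits converts the
integral flow into an equidecomposition.

Parts of this argument have since been simplified or sharpened. Marks and
Unger \cite{MU2} derived the discrepancy estimates from the Erd\H{o}s--Tur\'an
inequality alone, and showed that the translations may be taken algebraic.
Bowen, Kun, and Sabok \cite{BKS} found a short rounding algorithm for graphs
with a connected toast. M\'ath\'e, Noel, and Pikhurko \cite{MNP} produced
pieces with small boundary and lower Borel complexity, and Unger, Varadarajan,
and Weilacher \cite{UVW} lowered the complexity further. As far as we know,
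every previous proof of Theorem~\ref{main_thm} uses both discrepancy estimates
and a toast.

We keep the three steps of \cite{MU}, but carry out each by elementary means.
Our translations come from the group $\Gamma = \Z[2^{1/d}]^k$, where $d$ is
large. Multiplication by $\beta = 2^{1/d}-1$ is an automorphism of $\Gamma$.
It shrinks Euclidean length by as large a factor as we like, and it at most
triples word length.

In Section~\ref{flow_section} we build the real-valued flow by summing flows
between successive averages, as in \cite[Section 4]{MU}. We do not average
over boxes in $\Gamma$, however. We average over one short element of $\Gamma$
near each point of a fine grid. These averages are Riemann sums, so their
error is bounded by the volume of a neighborhood of the boundary, and no
discrepancy estimate is required.

The main new idea is the rounding in Section~\ref{integral_section}. We keep
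the integer part of the flow, fold what is left into a cube smaller by the
factor $\beta$, magnify, and repeat. Much as in Hilbert's hotel, the remainder
eventually leaves every point. The integer parts live at different scales, but
they can be routed through the original graph so that each edge is used by at
most two of them.

In Section~\ref{main_proof_section} we turn the integral flow into an
equidecomposition by the counting argument of \cite[Section 6]{MU}. Here we
first dilate $A$ and $B$ by a large factor, which lets the cosets of $\Z^k$
serve as the tiles.

No result from the papers above is used in the proof. We do not recover the
finer information on the pieces found in \cite[Section 7]{MU}, \cite{MNP}, and
\cite{UVW}. Also, unlike the rounding theorems of \cite{MU} and \cite{BKS},
ours applies only to the particular graph defined below.

\section{Preliminaries}\label{prelim_section}

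Fix $A$ and $B$ as in Theorem~\ref{main_thm}, and fix $0 < \epsilon < 1$ with
$\Delta(\partial A), \Delta(\partial B) < k - \epsilon$. Distances in $\R^k$
are measured in the sup norm, and $N_\delta(Y)$ is the closed
$\delta$-neighborhood of $Y$. Each of the two boundaries can be covered by
$O(\delta^{\epsilon-k})$ cubes of side $\delta$, so its $\delta$-neighborhood
has measure $O(\delta^\epsilon)$ for $0 < \delta \leq 2$. Dilating, we get a
constant $C$ such that
\begin{equation}\label{boundary}
  \lambda\bigl(N_\delta(\partial (tY))\bigr) \leq C t^{k-\epsilon} \delta^\epsilon
  \qquad \text{for } Y \in \{A,B\},\ t \geq 1,\ 0 < \delta \leq 2.
\end{equation}

Choose an even positive integer $d$ so large that the numbers
$\theta = 2^{1/d}$ and $\beta = \theta - 1$ satisfy
\[\beta \leq 1/20 \quad \text{ and } \quad 3\beta^\epsilon < 1.\]
From now on $C$ denotes a constant which may change from line to line, but
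depends only on $k$, $A$, $B$, $\epsilon$, and $d$.

Let $e_1, \ldots, e_k$ be the standard basis of $\R^k$, and put
\[S = \{\theta^j e_i : 0 \leq j < d,\ 1 \leq i \leq k\}, \qquad
  S^{\pm} = S \cup -S.\]
The group generated by $S$ is $\Gamma = \Z[\theta]^k$, and it contains $\Z^k$.
For $\gamma \in \Gamma$, let $\ell(\gamma)$ be the least number of terms in a
sum of elements of $S^\pm$ equal to $\gamma$. If $s \in S$, then
$\beta s = \theta s - s$, and $\theta s$ either belongs to $S$ or equals
$e_i + e_i$ for some $i$. Also
$\beta(1 + \theta + \cdots + \theta^{d-1}) = \theta^d - 1 = 1$, so
$1/\beta \in \Z[\theta]$. Hence
\begin{equation}\label{unit}
  \beta\Gamma = \Gamma \quad \text{ and } \quad
  \ell(\beta\gamma) \leq 3\ell(\gamma) \text{ for all } \gamma \in \Gamma.
\end{equation}

\begin{lemma}\label{density_lemma}
  For all $w \in [0,1)^k$ and $n \geq 0$, there is $\gamma \in \Gamma$ within
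  distance $\beta^n$ of $w$ such that $\ell(\gamma) \leq C3^n$.
\end{lemma}
\begin{proof}
  Expand each coordinate greedily as
  $w_i = \sum_{j=1}^n a_{ij}\beta^j + r_i$, with integers
  $0 \leq a_{ij} < 1/\beta$ and remainder $0 \leq r_i < \beta^n$. Take
  $\gamma = \sum_{i,j} a_{ij}\beta^j e_i$, and note that
  $\ell(\beta^j e_i) \leq 3^j$ by \eqref{unit}.
\end{proof}

We will work with the three cubes
\[K = [4,5)^k, \qquad U = [4\beta,5]^k, \qquad X = [-5,5]^k.\]
Thus $K$ is a fundamental domain for $\Z^k$, and
$K \cup \beta K \subset U \subset X$.

All functions on $\R^k$ below are real-valued, bounded, and Borel. We write
$\norm{h} = \sup_x |h(x)|$, and say that $h$ is \emph{supported in} $V$ if it
vanishes outside $V$. Define operators of translation, shrinking, and folding
by
\[\tau_\gamma h(x) = h(x - \gamma), \qquad Dh(x) = h(x/\beta), \qquad
  Ph(x) = \chi_K(x) \sum_{z \in \Z^k} h(x+z),\]
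the last only for $h$ supported in a bounded set. For $h$ supported in $K$,
let $\rho_\gamma h = P\tau_\gamma h$. If $K$ is identified with $\R^k/\Z^k$,
then $\rho_\gamma$ is translation by $\gamma$ on this torus. In particular,
\[\rho_\gamma \rho_{\gamma'} = \rho_{\gamma + \gamma'}, \qquad
  \norm{\rho_\gamma h} = \norm{h}, \qquad \rho_\gamma P = P\tau_\gamma.\]

\section{Flows in the graph $G$}\label{flow_defn_section}

Let $G$ be the graph on $\R^k$ with an edge $\{x, x+s\}$ for each
$x \in \R^k$ and $s \in S$. We call $x$ the \emph{tail} of this edge and $s$
its \emph{label}. A \emph{flow} is a family $\phi = (\phi_s)_{s \in S}$ of
bounded Borel functions, where $\phi_s(x)$ is the amount carried from $x$ to
$x+s$. Its norm and divergence are
\[\norm{\phi} = \max_{s \in S} \norm{\phi_s}, \qquad
  \dv \phi = \sum_{s \in S} (\phi_s - \tau_s \phi_s).\]
We call $\phi$ an \emph{$f$-flow} if $\dv \phi = f$, and \emph{integral} if
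every $\phi_s$ is integer-valued. It is a flow \emph{on $V$} if
$\phi_s(x) = 0$ unless both $x$ and $x+s$ lie in $V$. In that case $\dv\phi$
is supported in $V$.

To \emph{send} an amount $c$ along a walk in $G$ is to add $c$ to $\phi_s(y)$
for each step from $y$ to $y+s$, and to subtract $c$ from $\phi_s(y)$ for each
step from $y+s$ to $y$. This adds $c$ to the divergence at the start of the
walk, subtracts $c$ at its end, and changes it nowhere else.

Our first lemma moves mass around without leaving $U$. The reordering in its
proof is the one-dimensional case of the Steinitz rearrangement lemma.

\begin{lemma}\label{translation_lemma}
  For each $\gamma \in \Gamma$ there is a constant $C_\gamma$ with the
  following property. If $h$ and $\tau_\gamma h$ are both supported in $U$,
  then there is an $(h - \tau_\gamma h)$-flow on $U$ of norm at most
  $C_\gamma \norm{h}$, which is integral if $h$ is integer-valued.
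\end{lemma}
\begin{proof}
  Write $\gamma$ as a sum of $l = \ell(\gamma)$ steps from $S^\pm$. We claim
  that if $x$ and $x + \gamma$ lie in $U$, then the steps can be ordered so
  that the walk starting at $x$ stays in $U$. Each step changes just one
  coordinate, so we treat the coordinates one at a time. While steps of both
  signs remain, take one pointing toward the midpoint of $[4\beta,5]$ (either
  sign will do at the midpoint itself). We stay in this interval, since it has
  length more than $4$ and the steps have length less than $2$. Once the
  remaining steps all have the same sign, the coordinate moves monotonically
  to its final value, which is in the interval. This proves the claim.

  List the $l!$ orderings. For each $x$ with $h(x) \neq 0$, send $h(x)$ along
  the walk given by the first ordering that works for $x$. This is a Borel
  rule. For a fixed ordering and a fixed $m \leq l$, an edge is the $m$th step
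  of the walk from at most one $x$. So we may take $C_\gamma = l \cdot l!$.
\end{proof}

For translations of the torus, the bound is linear in the word length.

\begin{lemma}\label{rotation_lemma}
  If $h$ is supported in $K$ and $\gamma \in \Gamma$, then there is an
  $(h - \rho_\gamma h)$-flow on $U$ of norm at most $C\ell(\gamma)\norm{h}$.
\end{lemma}
\begin{proof}
  Let $s \in S^\pm$. We can split $K$ into at most two boxes $K_j$, with
  vectors $z_j \in \Z^k$ such that $K_j + s + z_j \subset K$. Then
  $\rho_s h = \sum_j \tau_{s+z_j}(h\chi_{K_j})$, so
  Lemma~\ref{translation_lemma} gives an $(h - \rho_s h)$-flow on $U$ of norm
  at most $C\norm{h}$. In general, write $\gamma = s_1 + \cdots + s_l$ with
  $l = \ell(\gamma)$, and let $h_j = \rho_{s_1 + \cdots + s_{j-1}}h$. Then
  $\norm{h_j} = \norm{h}$ and
  $h - \rho_\gamma h = \sum_{j=1}^l (h_j - \rho_{s_j}h_j)$, so we add up $l$
  flows of the first kind.
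\end{proof}

\section{Constructing a real-valued flow}\label{flow_section}

For $n \geq 0$, let $q = \lceil \beta^{-n} \rceil$ and
$W_n = \{0, 1/q, \ldots, (q-1)/q\}^k$. For each $w \in W_n$, let
$\gamma_{n,w}$ be the element of $\Gamma$ constructed in
Lemma~\ref{density_lemma}. Define an averaging operator on functions supported
in $K$ by
\[\mu_n = \frac{1}{q^k} \sum_{w \in W_n} \rho_{-\gamma_{n,w}}.\]
These operators commute with one another and do not increase norms. Since
$\gamma_{0,0} = 0$, the operator $\mu_0$ is the identity.

\begin{lemma}\label{riemann_lemma}
  For $Y \in \{A,B\}$, $t \geq 1$, $n \geq 0$, and $x \in K$,
  \[\bigl| \mu_n P\chi_{tY}(x) - t^k\lambda(Y) \bigr|
    \leq C t^{k-\epsilon}\beta^{n\epsilon}.\]
\end{lemma}
\begin{proof}
  The cubes $x + w + z + [0,1/q)^k$, for $w \in W_n$ and $z \in \Z^k$,
  partition $\R^k$. For $y$ in such a cube, put $y' = x + \gamma_{n,w} + z$.
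  Then $y'$ is within $2\beta^n$ of $y$, and
  \[\mu_n P\chi_{tY}(x)
    = \frac{1}{q^k}\sum_{w,z} \chi_{tY}(x + \gamma_{n,w} + z)
    = \int_{\R^k} \chi_{tY}(y')\,dy.\]
  If $\chi_{tY}(y') \neq \chi_{tY}(y)$, then the segment from $y$ to $y'$
  meets $\partial(tY)$. So the integral differs from $\lambda(tY)$ by at most
  the measure of $N_{2\beta^n}(\partial(tY))$. Now use \eqref{boundary}.
\end{proof}

\begin{lemma}\label{flow_lemma}
  Let $t \geq 1$ and $f = P(\chi_{tA} - \chi_{tB})$. There is an $f$-flow on
  $U$ of norm at most $Ct^{k-\epsilon}$.
\end{lemma}
\begin{proof}
  Let $g_n = \mu_n \cdots \mu_1\mu_0 f$, so that $g_0 = f$. By commutativity
  we may apply $\mu_n$ first. As $\lambda(A) = \lambda(B)$,
  Lemma~\ref{riemann_lemma} then gives
  \[\norm{g_n} \leq \norm{\mu_n f} \leq Ct^{k-\epsilon}\beta^{n\epsilon}.\]
  The difference $g_n - g_{n+1} = g_n - \mu_{n+1}g_n$ is an average of
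  functions $g_n - \rho_\gamma g_n$ with $\ell(\gamma) \leq C3^{n+1}$.
  Averaging the flows from Lemma~\ref{rotation_lemma}, we obtain a
  $(g_n - g_{n+1})$-flow on $U$ of norm at most
  $Ct^{k-\epsilon}(3\beta^\epsilon)^n$. Since $3\beta^\epsilon < 1$, the sum of
  these flows over $n \geq 0$ converges uniformly and has norm at most
  $Ct^{k-\epsilon}$. Its divergence is $g_0 - \lim_n g_n = f$.
\end{proof}

\section{Integral Borel flows}\label{integral_section}

In this section we prove the following rounding lemma.

\begin{lemma}\label{integral_flow_lemma}
  Let $f$ be integer-valued, and let $\phi$ be an $f$-flow on $U$. Then there
  is an integral $f$-flow on $X$ of norm at most $\norm{\phi} + C$.
\end{lemma}

We begin by solving the problem up to a remainder $Df'$, which is a shrunken
copy of another problem of the same kind. The flow in the new problem is built
from fractional parts only, so its norm has a bound independent of the
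original flow.

\begin{lemma}\label{step_lemma}
  There is a constant $C_1$ with the following property. Let $f$ be
  integer-valued, and let $\phi$ be an $f$-flow on $U$. Then there is an
  integer-valued function $f'$ for which there exist
  \begin{enumerate}
  \item an $f'$-flow $\phi'$ on $U$ with $\norm{\phi'} \leq C_1$, and
  \item an integral $(f - Df')$-flow $\psi$ on $U$ with
    $\norm{\psi} \leq \norm{\phi} + C_1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $\phi = \lfloor\phi\rfloor + \eta$, taking the integer part of each
  $\phi_s$. Both summands are flows on $U$, and $\norm{\eta} \leq 1$. The
  function
  \[g = \dv \eta = f - \dv \lfloor\phi\rfloor\]
  is integer-valued and supported in $U$, and $\norm{g} \leq |S|$. Define
  $f' = PD^{-1}g$, which is also integer-valued.

  For (1), let $h_s = PD^{-1}\eta_s$. A coset of $\Z^k$ meets $\beta^{-1}U$ in
  a bounded number of points, so $\norm{h_s} \leq C$. Since
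  $D^{-1}\tau_s = \tau_{s/\beta}D^{-1}$, we have
  \[f' = \sum_{s \in S} PD^{-1}(\eta_s - \tau_s\eta_s)
       = \sum_{s \in S} (h_s - \rho_{s/\beta}h_s).\]
  The finitely many vectors $s/\beta$ belong to $\Gamma$ by \eqref{unit}, so
  Lemma~\ref{rotation_lemma} provides $\phi'$.

  For (2), observe that
  $Df'(x) = \chi_{\beta K}(x)\sum_{z \in \Z^k} g(x + \beta z)$. The cubes
  $\beta K + \beta z$ partition $\R^k$. Setting
  $g_z = g\chi_{\beta K + \beta z}$, we therefore have
  \[g - Df' = \sum_z (g_z - \tau_{-\beta z}g_z),\]
  where $z$ ranges over the fixed finite set of those $z \in \Z^k$ for which
  $\beta K + \beta z$ meets $U$. Each $g_z$ is supported in $U$, each
  $\tau_{-\beta z}g_z$ is supported in $\beta K \subset U$, and
  $\beta z \in \Gamma$. By Lemma~\ref{translation_lemma} there is an integral
  $(g - Df')$-flow on $U$ of norm at most $C$. Adding $\lfloor\phi\rfloor$ to
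  it gives $\psi$.
\end{proof}

To iterate this lemma we must be able to shrink a flow by the factor $\beta$
and still have a flow in $G$. We do so by replacing each shrunken edge with a
path of length two or three.

Let $E_0$ be the set of edges of $G$ with both endpoints in $X$. Given
$e = \{x, x+s\} \in E_0$ with $s = \theta^j e_i$, let $p(e)$ be the path that
starts at $\beta x$ and takes the steps
\[\begin{array}{ll}
  +\theta s,\ -s & \text{if $j$ is even,}\\
  -s,\ +\theta s & \text{if $j$ is odd and $j < d-1$,}\\
  -s,\ +e_i,\ +e_i & \text{if $j = d-1$.}
\end{array}\]
As $d$ is even, exactly one case applies and all the steps are in $S^\pm$. The
steps add up to $\beta s$, so $p(e)$ ends at $\beta(x+s)$. Because
$\beta X \subset [-1/4,1/4]^k$, every vertex of $p(e)$ lies in
$[-3,3]^k \subset X$. We may thus define $E_{n+1}$ recursively as the set of
edges lying on $p(e)$ for some $e \in E_n$. We have $E_1 \subset E_0$, and so
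$E_{n+1} \subset E_n$ for all $n$ by induction.

\begin{lemma}\label{path_lemma}
  No edge is traversed more than once by the paths $p(e)$, $e \in E_0$, taken
  together. No edge in $E_2$ has its tail in $U$.
\end{lemma}
\begin{proof}
  Suppose that an edge with label $\theta^m e_i$ lies on $p(e)$, where
  $e = \{x, x + \theta^j e_i\}$. Then its tail is $\beta x + ce_i$, where the
  possibilities for the pair $(j,c)$ are as follows:
  \[\begin{array}{llll}
    m \text{ odd:} & (m-1,\ 0), & (m,\ -\theta^m); & \\
    m \text{ even, } m > 0\text{:} & (m,\ \beta\theta^m), &
      (m-1,\ -\theta^{m-1}); & \\
    m = 0\text{:} & (0,\ \beta), & (d-1,\ -\theta^{d-1}), &
      (d-1,\ 1-\theta^{d-1}).
  \end{array}\]
  Within each row, any two values of $c$ differ by more than $1/2$. For the
  last row this holds because $\theta^{d-1} = 2/\theta > 3/2$. Since
  $\beta x \in [-1/4,1/4]^k$, the edge determines $c$. It therefore determines
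  $j$, its position in the path, and $x$. This proves the first assertion.

  In every case $c \leq \beta\theta^j$, so the $i$th coordinate of the tail is
  at most that of $\beta(x + \theta^j e_i)$. If $e \in E_1$, then
  $x + \theta^j e_i \in [-3,3]^k$, and this coordinate is at most $3\beta$.
  All coordinates of points of $U$ are at least $4\beta$, which proves the
  second assertion.
\end{proof}

Given a flow $\psi$ on $X$, let $R\psi$ be obtained from the zero flow by
sending $\psi_s(x)$ along $p(e)$ for each $e = \{x,x+s\} \in E_0$. Each
component of $R\psi$ is a finite signed sum of translates of the functions
$D\psi_s$. So $R\psi$ is again a Borel flow on $X$, integral if $\psi$ is.
Since $p(e)$ runs from $\beta x$ to $\beta(x+s)$, and since the paths are
edge-disjoint,
\begin{equation}\label{R_properties}
  \dv R\psi = D \dv \psi \quad \text{ and } \quad \norm{R\psi} = \norm{\psi}.
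\end{equation}
Edge-disjointness also shows that if $\psi$ vanishes outside
$E_n \setminus E_{n+2}$, then $R\psi$ vanishes outside
$E_{n+1} \setminus E_{n+3}$.

\begin{proof}[Proof of Lemma~\ref{integral_flow_lemma}]
  Starting with $f_0 = f$ and $\phi$, apply Lemma~\ref{step_lemma} repeatedly.
  This gives integer-valued functions $f_n$ supported in $U$, and integral
  flows $\psi^n$ on $U$, such that
  \[\dv \psi^n = f_n - Df_{n+1} \quad \text{ and } \quad
    \norm{\psi^n} \leq
    \begin{cases}
      \norm{\phi} + C_1 & \text{if } n = 0,\\
      2C_1 & \text{if } n > 0.
    \end{cases}\]
  By Lemma~\ref{path_lemma}, each $\psi^n$ vanishes outside
  $E_0 \setminus E_2$. Hence $R^n\psi^n$ vanishes outside
  $E_n \setminus E_{n+2}$. The sets $E_n$ decrease, so on any one edge at most
  two terms of the sum
  \[\psi = \sum_{n \geq 0} R^n\psi^n\]
  are nonzero. Thus $\psi$ is an integral Borel flow on $X$, and
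  $\norm{\psi} \leq \norm{\phi} + 4C_1$ by \eqref{R_properties}. Every vertex
  has finite degree, so we can compute the divergence term by term:
  \[\dv\psi = \sum_{n \geq 0} (D^nf_n - D^{n+1}f_{n+1})
            = f - \lim_{n \to \infty} D^nf_n\]
  pointwise. Finally, $D^nf_n$ is supported in
  $\beta^nU = [4\beta^{n+1},5\beta^n]^k$, and each point of $\R^k$ lies in
  only finitely many of these cubes. So the limit is $0$ everywhere.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{main_proof_section}

It is enough to find an equidecomposition of $tA$ and $tB$ for a single
$t \geq 1$. A coset of $\Z^k$ contains on the order of $t^k$ points of $tA$,
while our flow has norm $O(t^{k-\epsilon})$. For large $t$, each coset
therefore has enough points to supply all the flow that leaves it.

\begin{proof}[Proof of Theorem~\ref{main_thm}]
  For $t \geq 1$, consider the $\Z^k$-periodic functions
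  \[a(x) = |tA \cap (x + \Z^k)|, \qquad b(x) = |tB \cap (x + \Z^k)|.\]
  Then $P(\chi_{tA} - \chi_{tB}) = (a-b)\chi_K$. By Lemmas~\ref{flow_lemma}
  and~\ref{integral_flow_lemma}, there is an integral $(a-b)\chi_K$-flow
  $\psi$ on $X$ of norm at most $Ct^{k-\epsilon}$. Let
  $\Psi_s(x) = \sum_{z \in \Z^k}\psi_s(x+z)$. This is a periodic integral
  $(a-b)$-flow, and $\norm{\Psi} \leq 11^k\norm{\psi}$. For $s \in S$, put
  \[m_s(x) = \max(\Psi_s(x),0), \qquad m_{-s}(x) = \max(-\Psi_s(x-s),0).\]
  Since $\Psi_s(x) = m_s(x) - m_{-s}(x+s)$, the equation $\dv\Psi = a-b$
  becomes
  \begin{equation}\label{balance}
    a(x) - b(x) = \sum_{s \in S^\pm}\bigl(m_s(x) - m_s(x-s)\bigr).
  \end{equation}

  Let $m_0 = a - \sum_{s \in S^\pm}m_s$. The case $n = 0$ of
  Lemma~\ref{riemann_lemma} gives $a \geq t^k\lambda(A) - Ct^{k-\epsilon}$
  everywhere, and so also $m_0 \geq t^k\lambda(A) - Ct^{k-\epsilon}$. As
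  $\lambda(A) > 0$, we can fix $t$ so large that $m_0 \geq 0$. Let
  $T = S^\pm \cup \{0\}$. The functions $m_s$, for $s \in T$, are periodic and
  Borel with nonnegative integer values, and by \eqref{balance},
  \[a(x) = \sum_{s \in T}m_s(x), \qquad b(x) = \sum_{s \in T}m_s(x-s).\]

  Fix an ordering of $T$. List the points of $tA \cap (x+\Z^k)$
  lexicographically, and cut the list into consecutive blocks $A_s(x)$ of
  sizes $m_s(x)$, for $s \in T$. In the same way, cut $tB \cap (x+\Z^k)$ into
  blocks $B_s(x)$ of sizes $m_s(x-s)$. The blocks depend only on $s$ and the
  coset of $x$, and $|A_s(x)| = |B_s(x+s)|$. Let $F$ map each $A_s(x)$ onto
  $B_s(x+s)$, preserving the order. Every block of $tB$ is the image of
  exactly one block of $tA$, so $F \colon tA \to tB$ is a bijection.

  The displacement $F(x) - x$ lies in $(T + \Z^k) \cap (tB - tA)$, which is
  finite because $A$ and $B$ are bounded. It is determined by the values at
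  $x$ of finitely many translates of $\chi_{tA}$, $\chi_{tB}$, and the
  functions $m_s$, so it is a Borel function of $x$. Its level sets are the
  pieces of the required equidecomposition.
\end{proof}

\begin{remark}
  We may take $t$ to be a power of $1/\beta$. After scaling back, all the
  translations then lie in $\Gamma = \Z[2^{1/d}]^k$. For a disk and a square,
  $\epsilon = 1/2$ and $d = 16$ meet the conditions of
  Section~\ref{prelim_section}. Equidecompositions by algebraic translations
  were first obtained in \cite{MU2}.
\end{remark}

\begin{remark}
  The assumption that $A$ and $B$ are Borel was used only to see that the
  functions we constructed are Borel. With the word ``Borel'' deleted
  throughout, the same argument proves Theorem~\ref{L_thm}.
\end{remark}

\begin{thebibliography}{UVW}

\bibitem[BKS]{BKS}
M. Bowen, G. Kun, and M. Sabok,
\emph{The uniform Gardner conjecture and rounding Borel flows},
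arXiv:2212.03785.

\bibitem[DHK]{DHK}
L. Dubins, M. W. Hirsch, and J. Karush,
\emph{Scissor congruence},
Israel J. Math. \textbf{1} (1963), 239--247.

\bibitem[GMP]{GMP}
\L. Grabowski, A. M\'ath\'e, and O. Pikhurko,
\emph{Measurable circle squaring},
Ann. of Math. (2) \textbf{185} (2017), 671--710.

\bibitem[L90]{L90}
M. Laczkovich,
\emph{Equidecomposability and discrepancy; a solution of Tarski's
circle-squaring problem},
J. Reine Angew. Math. \textbf{404} (1990), 77--117.

\bibitem[L92]{L92}
M. Laczkovich,
\emph{Decomposition of sets with small boundary},
J. London Math. Soc. (2) \textbf{46} (1992), 58--64.

\bibitem[MU]{MU}
A. S. Marks and S. T. Unger,
\emph{Borel circle squaring},
Ann. of Math. (2) \textbf{186} (2017), 581--605.

\bibitem[MU2]{MU2}
A. S. Marks and S. T. Unger,
\emph{A new proof of Laczkovich's circle squaring theorem I},
preprint.

\bibitem[MNP]{MNP}
A. M\'ath\'e, J. A. Noel, and O. Pikhurko,
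\emph{Circle squaring with pieces of small boundary and low Borel complexity},
arXiv:2202.01412.

\bibitem[T]{T}
A. Tarski,
\emph{Probl\`eme 38},
Fund. Math. \textbf{7} (1925), 381.

\bibitem[UVW]{UVW}
S. Unger, N. Varadarajan, and F. Weilacher,
\emph{$G_\delta$ circle squaring},
arXiv:2601.19039.

\bibitem[W]{W}
S. Wagon,
\emph{The Banach--Tarski Paradox},
Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
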